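\documentclass[aps,prb,amsmath,amssymb]{revtex4}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\av}{\mathbb{E}}

\begin{document}
\title{Multiple nodal points in graphene with interacting adsorbates:\\
rigorous bounds on the coherent spectrum rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the cross-type spectrum rearrangement in graphene with weakly bound
impurities survives arbitrary interactions between electrons on an impurity. For random
adsorbates with concentration $c$ and hybridization $\gamma$, the exact real-frequency
Green's function is compared with the one whose self-energy is $c\gamma^{2}$ times the
Green's function of an isolated adsorbate. The error is bounded without any decoupling or
self-consistent approximation. When the temperature is well above $\gamma^{2}$ and the
concentration is high enough, an adsorbate with $p$ transitions near the Dirac point
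produces $p$ extra nodal points and $p$ bands with anomalous dispersion. The Fermi
velocities of all cones add up to that of the host. A weak Hubbard repulsion creates a
third cone at the resonance energy itself, and a strong one makes the distance between the
nodal points depend on the gate voltage.
\end{abstract}

\maketitle

\section{Introduction}

Atoms and molecules deposited on graphene bring electron levels of their own. When such a
level lies near the Dirac point, a small coverage is enough to reshape the Dirac cone,
and the effect of resonant defects is now studied directly by photoemission.\cite{lot}
A weakly bound level is expected to cause a coherent, or cross-type, spectrum
rearrangement,\cite{ilp} in which the host band hybridizes with the level as if the
impurities formed a lattice.

Skrypnyk and Loktev\cite{sl} applied this idea to graphene. For a level $\varepsilon_{0}$
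with hybridization $\gamma$, they found an extra nodal point and a band with anomalous
dispersion at concentrations $c\gg c_{csr}\sim\varepsilon_{0}^{2}$. The velocity at this
point becomes comparable to that of the host at
$c\gtrsim c_{*}=\varepsilon_{0}^{2}/\gamma^{2}$. Pogorelov, Loktev and Kochan\cite{plk}
extended the analysis to other adsorption sites and to unequal coverage of the sublattices.
Both works use $T$-matrix approximations, whose validity is judged by criteria of the
Ioffe-Regel type, and both omit the interaction between electrons on the adatom.

However, weak binding is just the case in which this interaction matters, because a narrow
level easily carries a magnetic moment.\cite{and,uch} The problem then cannot be reduced to
an energy-dependent one-electron potential. The simplest remedy is the Hubbard-I
approximation,\cite{hub} which replaces the bare level by the Green's function of the
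isolated atom. In periodic models of twisted bilayer graphene, this approximation and a
closely related expansion yield a ``Mott semimetal'' with a Dirac cone between the Hubbard
bands.\cite{led,hsb} Corrections and lifetimes in such models have recently been
calculated.\cite{vit,wei,hu,nos} These calculations concern ordered systems and retain the
leading terms of an expansion. We know of no bound on the remainder at real frequencies.

We obtain such a bound below for randomly placed adsorbates with an arbitrary internal
Hamiltonian. It holds for typical individual samples, uniformly in their size, and it
resolves energies far smaller than the temperature. It proves the existence of the extra
nodal point of Ref.~\onlinecite{sl} in a wide range of concentrations, and shows that this
point is the simplest member of a family whose size and position are set by the many-body
spectrum of the adsorbate.

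\section{Impurity model}

We take a periodic honeycomb lattice of $N$ sites with the nearest-neighbor hopping matrix
$h$. As in Ref.~\onlinecite{sl}, the energy unit is fixed by the transfer integral
$t=(\pi\sqrt{3})^{-1/2}$. The host density of states per site and spin, $\rho(\varepsilon)$,
is even and is close to $|\varepsilon|$ near zero. It has logarithmic singularities at $\pm t$
and vanishes for $|\varepsilon|>3t$. The Hamiltonian is
\begin{equation}
H=\sum_{x,y,\sigma}h_{xy}a^{\dagger}_{x\sigma}a_{y\sigma}+\sum_{x}\eta_{x}K_{x}+H',\qquad
H'=\gamma\sum_{x,\sigma}\eta_{x}(d^{\dagger}_{x\sigma}a_{x\sigma}+h.c.),
\label{ham}
\end{equation}
with $0<\gamma\ll1$. The independent variables $\eta_{x}$ equal 1 with probability
$c\in(0,1]$ and 0 otherwise, and $\av$ denotes the average over them.

The adsorbate Hamiltonian $K$ acts in a space of finite dimension $m$, which may include
several orbitals and vibrational levels. It conserves the number of electrons of each spin
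and is otherwise arbitrary. The fermion $d_{\sigma}$ belongs to the orbital bound to the
carbon atom. The main example is the Anderson atom,
\begin{equation}
K=\varepsilon_{0}(n_{\uparrow}+n_{\downarrow})+Un_{\uparrow}n_{\downarrow},\qquad
n_{\sigma}=d^{\dagger}_{\sigma}d_{\sigma},
\label{and}
\end{equation}
which at $U=0$ gives the model of Ref.~\onlinecite{sl}. Operators are called even or odd
according to their fermion parity.

For each arrangement of adsorbates, $\langle\cdot\rangle$ is the average in the exact Gibbs
state $\hat\varrho$ at temperature $T>0$ and chemical potential $|\mu|\le t/2$. The Gibbs
state without $H'$ is $\hat\varrho_{0}$, with average $\langle\cdot\rangle_{0}$. In the
derivations, $A\lesssim B$ means $A\le CB$ with $C$ depending only on $m$. We work at finite
$N$, where $\rho(\varepsilon)d\varepsilon$ is the spectral measure of $h$ at a site.
Integrals over $\rho$ are estimated for $N$ large enough at fixed values of the other
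parameters.

We use the scalar product of the equation-of-motion method,\cite{mori}
\begin{equation}
(A,B)=\langle\{A^{\dagger},B\}\rangle,\qquad \|A\|^{2}=(A,A).
\end{equation}
The ordinary operator norm is written as $\|\cdot\|_{op}$. The Liouvillian $LA=[A,H]$ is
self-adjoint in this product, since $\hat\varrho$ commutes with $H$. Odd operators on
different sites are orthogonal in any state. Fix the spin $\sigma$ and put
$a(u)=\sum_{x}u(x)a_{x\sigma}$, and likewise for other fields. Then
\begin{equation}
La(u)=a(hu)+\gamma d(\eta u).
\label{eom}
\end{equation}
For a Bloch wave $f$ with $hf=\varepsilon f$ and $|f(x)|^{2}=1/N$, the exact retarded
Green's function is
\begin{equation}
G(z)=\bigl(a(f),(z-L)^{-1}a(f)\bigr),\qquad z=E+i\Gamma,\quad\Gamma>0.
\end{equation}

Let $|i\rangle$ be the eigenstates of $K$ with definite electron numbers, and let $K_{i}$
and $p_{i}$ be their energies and thermal probabilities. An isolated adsorbate is described by
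\begin{equation}
D(z)=\sum_{i,j}\frac{\langle i|d_{\sigma}|j\rangle}{z-K_{j}+K_{i}}\,|i\rangle\langle j|,
\qquad
g(z)=\langle\{D,d^{\dagger}_{\sigma}\}\rangle_{0}
=\sum_{\alpha=1}^{p}\frac{w_{\alpha}}{z-\omega_{\alpha}}.
\label{gat}
\end{equation}
Here $\omega_{1}<\dots<\omega_{p}$ are the distinct energies of allowed transitions, and the
positive weights $w_{\alpha}$ add up to 1. With $\Delta=\min_{\alpha}|z-\omega_{\alpha}|$,
we have $zD-[D,K]=d_{\sigma}$ and $\|D\|_{op}\lesssim1/\Delta$.

The small parameter that controls thermal correlations between adsorbates is
\begin{equation}
\theta=\frac{\gamma^{2}}{T}\ln^{2}\Bigl(2+\frac{1}{T}\Bigr).
\label{theta}
\end{equation}
It enters through the relative entropy
$S=\Tr\hat\varrho(\ln\hat\varrho-\ln\hat\varrho_{0})$, which obeys
\begin{equation}
\av S\lesssim cN\theta.
\label{ent}
\end{equation}
To prove this, add to $S$ the nonnegative relative entropy taken in the opposite order. The
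partition functions cancel and $\langle H'\rangle_{0}=0$, so $TS\le-\langle H'\rangle$.

In the eigenbasis of $H$ one checks that
$\langle d^{\dagger}_{x}a_{x}\rangle=(d_{x},n_{F}(L-\mu)a_{x})$. The Fermi function is the
symmetric sum $n_{F}(s)=1/2+T\sum_{n}(i\zeta_{n}-s)^{-1}$, where $\zeta_{n}=\pi T(2n+1)$.
Put $z_{n}=\mu+i\zeta_{n}$ and use Eq.~(\ref{eom}) with $u=(z_{n}-h)^{-1}\delta_{x}$. As
$(d_{x},a_{y})=0$, the result is
\begin{equation}
\sum_{x}\eta_{x}\langle d^{\dagger}_{x}a_{x}\rangle
=\gamma T\sum_{n}\Tr\bigl[F_{n}\,\eta(z_{n}-h)^{-1}\eta\bigr],\qquad
F_{n}(x,y)=\bigl(d_{x},(z_{n}-L)^{-1}d_{y}\bigr).
\end{equation}
The $d_{x}$ are orthonormal, so $\|F_{n}\|_{op}\le1/|\zeta_{n}|$. The trace norm of
$\eta(z_{n}-h)^{-1}\eta$ is at most $\Tr\eta|z_{n}-h|^{-1}$. Counting both spins and the
conjugate terms gives
\begin{equation}
|\langle H'\rangle|\le4\gamma^{2}\Bigl(\sum_{x}\eta_{x}\Bigr)
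T\sum_{n}\frac{1}{|\zeta_{n}|}\int\frac{\rho(\varepsilon)d\varepsilon}{|z_{n}-\varepsilon|}.
\end{equation}
Since $\rho$ is bounded near $\mu$, the integral is $\lesssim\ln(1+1/|\zeta_{n}|)$.
Summation over $n$ now yields (\ref{ent}).

\section{Fluctuations of the impurity perturbation}

All many-body corrections met below have the form
\begin{equation}
X=\sum_{x,y}k(y,x)\,\eta_{x}o_{x}\chi_{y}.
\label{X}
\end{equation}
The matrix $k$ is nonrandom, and for some positive $\lambda$ and $J$ it satisfies
\begin{equation}
\|k\|_{op}^{2}\le\frac{1}{N\lambda^{2}},\qquad
\sum_{y}|k(y,x)|^{2}\le\frac{J}{N}\quad\text{for all }x.
\label{kb}
\end{equation}
The field $\chi_{y}$ is one of $a_{y}$, $a_{y}^{\dagger}$, $\eta_{y}d_{y}$,
$\eta_{y}d_{y}^{\dagger}$, with either spin. The operator $o_{x}$ has
$\|o_{x}\|_{op}\le1$ and is of one of two kinds:
(i) an even operator of the adsorbate at $x$ with $\langle o_{x}\rangle_{0}=0$;
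(ii) an odd operator of that adsorbate multiplied by $a_{x}$ or $a_{x}^{\dagger}$.
We prove that in the interacting state
\begin{equation}
\av\|X\|^{2}\lesssim cJ+\frac{c^{2}\theta}{\lambda^{2}}.
\label{fl}
\end{equation}

\textit{Reduction to commuting variables.}
The terms with $x=y$ are mutually orthogonal and contribute at most $2cJ$. The remaining
sum is four times the average, over all subsets $I$ of sites, of the sum restricted to
$x\in I$, $y\notin I$. This restriction preserves (\ref{kb}). By the triangle inequality it
suffices to treat one restricted sum, in which every $o_{x}$ commutes with every $\chi_{y}$.
Put $k_{x}=k(\cdot,x)$ and $S_{y}=\sum_{x}k(y,x)\eta_{x}o_{x}$. Even operators on different
sites commute, and therefore
\begin{equation}
\{X^{\dagger},X\}=\sum_{y}\{\chi_{y}^{\dagger},\chi_{y}\}S_{y}^{\dagger}S_{y}
-\sum_{x}\eta_{x}[o_{x}^{\dagger},o_{x}]\,\chi(k_{x})\chi(k_{x})^{\dagger}.
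\end{equation}
The last sum contributes at most $2cJ$, and $\{\chi_{y}^{\dagger},\chi_{y}\}$ is 0 or 1.
It remains to bound $\av\sum_{y}\langle S_{y}^{\dagger}S_{y}\rangle$.

At the cost of a constant factor, we split $k$ into its real and imaginary parts and $o_{x}$
into its two Hermitian parts. The $o_{x}$ can then be measured simultaneously. The outcome is
a real vector $o$, set to zero on empty sites, and
$\sum_{y}\langle S_{y}^{2}\rangle$ is the mean of $|ko|^{2}$. Let $\Pi$ and $\Pi_{0}$ be the
distributions of $o$ in $\hat\varrho$ and $\hat\varrho_{0}$. Their classical relative entropy
$S(\Pi|\Pi_{0})$ is at most $S$, because measurement cannot increase it.\cite{lin}

\textit{Thermal correlations.}
We use Marton's inequality.\cite{mar} It states that, for a product distribution $\Pi_{0}$
and any distribution $\Pi$, there is a joint distribution of $o\sim\Pi$ and $o'\sim\Pi_{0}$
for which the mean of $\sum_{x}\Pr(o'_{x}\ne o_{x}\,|\,o)^{2}$ is at most $2S(\Pi|\Pi_{0})$.

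In case (i), $\Pi_{0}$ is a product distribution with zero mean. In case (ii), the parity
operator of the adsorbate at $x$ leaves $\hat\varrho_{0}$ invariant and reverses the sign of
$o_{x}$ alone. Hence, at fixed moduli $|o_{x}|$, the signs are independent and unbiased under
$\Pi_{0}$. We then apply the inequality at fixed moduli. By the chain rule, the conditional
relative entropy averaged with $\Pi$ is still at most $S$.

In both cases the $o'_{x}$ are uncorrelated, centered and bounded by 1. The mean of
$|ko'|^{2}$ is thus at most $\sum_{x}\eta_{x}J/N$. By Jensen's inequality the same is true for
$\bar{o}$, the conditional mean of $o'$ at given $o$. The difference $e=o-\bar{o}$ satisfies
$|e_{x}|\le2\eta_{x}$, and the mean of $|e|^{2}$ is at most $8S$.

\textit{Random positions.}
To bound $|ke|^{2}$, put $\tau=2c/(N\lambda^{2})$ and
$\Phi(s)=\max_{|r|\le2}(2sr-\tau r^{2})$. This function is at most $s^{2}/\tau$ and has
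Lipschitz constant 4. For a real vector $q$, let $s=k^{T}q$. Then
$c\sum_{x}\Phi(s_{x})\le|q|^{2}/2$ by (\ref{kb}), and so
\begin{equation}
|ke|^{2}=\sup_{q}\bigl(2e\cdot s-|q|^{2}\bigr)
\le\tau|e|^{2}+\sup_{q}\Bigl[\sum_{x}(\eta_{x}-c)\Phi(s_{x})-\frac{|q|^{2}}{2}\Bigr].
\label{hub}
\end{equation}
By (\ref{ent}), the first term contributes $\lesssim c^{2}\theta/\lambda^{2}$.

The second term depends only on $\eta$, and we apply the standard symmetrization and
contraction argument.\cite{lt} Its average does not decrease if $c$ is replaced by an
independent copy $\eta'_{x}$ of $\eta_{x}$. The differences $\eta_{x}-\eta'_{x}$ are
independent and symmetric. Averaging over the sign of one nonzero difference gives
\[
\tfrac12\sup_{q,q'}\bigl[F(q)+F(q')+\Phi(s_{x})-\Phi(s'_{x})\bigr],
\]
where $s'=k^{T}q'$ and $F$ collects all other terms. By the Lipschitz bound and the symmetry
$q\leftrightarrow q'$, this does not decrease when $\Phi(s)$ is replaced by $4s$. After this
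replacement has been made at each site in turn, the supremum equals $8|k(\eta-\eta')|^{2}$,
whose average is at most $16cJ$. Since $|ko|^{2}\le2|k\bar{o}|^{2}+2|ke|^{2}$, the proof of
(\ref{fl}) is complete.

\section{Coherent spectrum rearrangement}

We compare the exact Green's function with
\begin{equation}
M(z)=\frac{1}{z-\varepsilon-\Omega^{2}g(z)},\qquad\Omega=\gamma\sqrt{c}.
\label{M}
\end{equation}
The error is expressed through
\begin{equation}
J=\max_{\nu}\int\frac{\rho(\varepsilon')d\varepsilon'}{(E-\nu-\varepsilon')^{2}+\lambda^{2}},
\qquad \lambda=\gamma,\qquad
\delta^{2}=\gamma^{4}J+\Omega^{2}\theta,
\label{del}
\end{equation}
where $\nu$ runs over the differences $K_{j}-K_{i}$ between states of equal fermion parity.
If $K$ is quadratic in the fermions, one may use instead
\begin{equation}
\nu=0,\qquad\lambda=\Omega,\qquad
\delta^{2}=\gamma^{4}\bigl[cJ+|g_{0}(z+i\Omega)|^{2}\bigr],
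\label{del0}
\end{equation}
where $g_{0}(z)$ is the diagonal element of $(z-h)^{-1}$. The main result is that, for every
Bloch wave and every $z$ in the upper half-plane,
\begin{equation}
\boxed{\;\av\left|\frac{G(z)}{M(z)}-1\right|\lesssim\kappa+\kappa^{2},\qquad
\kappa=\frac{\delta}{\Delta}\left(1+\Omega\sqrt{\frac{|M(z)|}{\Gamma}}\right).\;}
\label{main}
\end{equation}

To prove it, we construct an approximate solution $A$ of $(z-L)A=a(f)/M$. Let
$l=(\sigma',s)$ with $s=\pm$, and put
\[
\psi_{\sigma'+}=a_{\sigma'},\quad\phi_{\sigma'+}=d^{\dagger}_{\sigma'},\qquad
\psi_{\sigma'-}=a^{\dagger}_{\sigma'},\quad\phi_{\sigma'-}=-d_{\sigma'}.
\]
Then $H'=\gamma\sum_{x,l}\eta_{x}\phi_{xl}\psi_{xl}$, and
$L\psi_{l}(u)=s\psi_{l}(hu)+\gamma\sum_{y}\eta_{y}u(y)\phi^{\dagger}_{yl}$. The operator
$A_{0}=a(f)+\gamma\sum_{x}\eta_{x}f(x)D_{x}$ satisfies
\begin{equation}
(z-L)A_{0}=(z-\varepsilon)a(f)-\gamma^{2}\sum_{x,l}\eta_{x}f(x)\{D,\phi_{l}\}_{x}\psi_{xl}.
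\end{equation}
By the conservation laws of $K$, the average $\langle\{D,\phi_{l}\}\rangle_{0}$ equals $g(z)$
for $l=(\sigma,+)$ and vanishes otherwise. We expand the remaining part of $\{D,\phi_{l}\}$
in the even operators $b=|i\rangle\langle j|-p_{i}\delta_{ij}$. They have zero mean,
$\|b\|_{op}\le1$, and $[b,K]=\nu b$ with $\nu=K_{j}-K_{i}$. Thus
\begin{equation}
(z-L)A_{0}=\frac{a(f)}{M}-\sum vR,\qquad R=\sum_{x}f(x)\xi_{x}\psi_{xl}.
\label{A0}
\end{equation}
The sum has at most $4m^{2}+1$ terms, with nonrandom coefficients
$|v|\lesssim\gamma^{2}/\Delta$. One term is scalar, with $\xi_{x}=\eta_{x}-c$, $\nu=0$ and
$l=(\sigma,+)$. In all others $\xi_{x}=\eta_{x}b_{x}$. For quadratic $K$ the anticommutators
are numbers, and only the scalar term is present.

The operators $R$ are too large to be neglected, so we include the wave that each of them
emits. Define
\[
P=(z-\nu+i\lambda-sh)^{-1},\qquad k(y,x)=P(y,x)f(x).
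\]
This $k$ obeys (\ref{kb}), since $\rho$ is even. Put
$Q=\sum_{x,y}k(y,x)\xi_{x}\psi_{yl}$. The product rule for $L$ gives the exact identity
\begin{equation}
R=(z-L)Q+i\lambda Q+\gamma Y+\gamma Y',
\label{dress}
\end{equation}
where
\begin{equation}
Y=\sum_{x,y}k(y,x)\,\xi_{x}\,\eta_{y}\phi^{\dagger}_{yl},\qquad
Y'=\sum_{l'}\sum_{x,y}k(y,x)\,\eta_{x}[b,\phi_{l'}]_{x}\psi_{xl'}\,\psi_{yl},
\end{equation}
and $Y'=0$ for the scalar term. Combining Eqs.~(\ref{A0}) and (\ref{dress}), we obtain
\begin{equation}
(z-L)(A_{0}+A_{1})=\frac{a(f)}{M}-B,\qquad A_{1}=\sum vQ,\qquad
B=\sum v(i\lambda Q+\gamma Y+\gamma Y').
\label{A1}
\end{equation}

For $\xi_{x}=\eta_{x}b_{x}$, the operators $Q$ and $Y$ have the form (\ref{X}) of kind (i).
The operator $Y'/2$ is a sum of four operators of kind (ii). All of them obey (\ref{fl}).
For the scalar term, put $S_{y}=\sum_{x}k(y,x)(\eta_{x}-c)$. Independence of the $\eta_{x}$
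gives
\begin{equation}
\av\|Q\|^{2}=\av\sum_{y}|S_{y}|^{2}\le cJ,\qquad
\av\|Y\|^{2}=\av\sum_{y}\eta_{y}|S_{y}|^{2}\le c^{2}J+c|g_{0}(z+i\lambda)|^{2},
\end{equation}
where $|g_{0}(z+i\lambda)|^{2}\le J$. With either choice, (\ref{del}) or (\ref{del0}), it
follows that
\begin{equation}
\av\|A_{1}\|^{2}\lesssim\frac{\delta^{2}}{\Delta^{2}},\qquad
\av\|B\|^{2}\lesssim\frac{\Omega^{2}\delta^{2}}{\Delta^{2}}.
\label{norms}
\end{equation}

Finally, apply $(z-L)^{-1}$ to Eq.~(\ref{A1}) and project on $a(f)$. Since
$(a(f),A_{0})=1$,
\begin{equation}
\frac{G}{M}-1=(a(f),A_{1})+\bigl((z^{*}-L)^{-1}a(f),B\bigr).
\end{equation}
Self-adjointness of $L$ gives $\|(z^{*}-L)^{-1}a(f)\|^{2}=-\Imag G/\Gamma\le|G|/\Gamma$.
Hence $r=|G/M-1|$ satisfies $r\le\kappa'\sqrt{1+r}$, where
$\kappa'=\|A_{1}\|+\|B\|\sqrt{|M|/\Gamma}$. This implies $r\le\kappa'+\kappa'^{2}$, and
averaging with the help of (\ref{norms}) proves (\ref{main}).

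Let us now find the quasiparticle lines. The function $E-\Omega^{2}g(E)$ increases from
$-\infty$ to $\infty$ on each of the $p+1$ intervals cut out by the $\omega_{\alpha}$.
Therefore $M$ has poles $E_{0}<\omega_{1}<E_{1}<\dots<\omega_{p}<E_{p}$, with residues
\begin{equation}
Z_{j}=\frac{dE_{j}}{d\varepsilon}
=\Bigl[1+\Omega^{2}\sum_{\alpha}\frac{w_{\alpha}}{(E_{j}-\omega_{\alpha})^{2}}\Bigr]^{-1},
\qquad\sum_{j}Z_{j}=1.
\label{Z}
\end{equation}
Let $\Delta_{j}$ be the distance from $E_{j}$ to the nearest transition, and $w$ the weight
of that transition. We introduce the width
\begin{equation}
\delta_{j}=\delta\Bigl(1+\frac{\Omega\sqrt{Z_{j}}}{\Delta_{j}}\Bigr)
\le\delta\Bigl[1+\min\Bigl(\frac{1}{\sqrt{w}},\frac{\Omega}{\Delta_{j}}\Bigr)\Bigr],
\end{equation}
where $\delta$ is the larger of its values at $z=E_{j}+i\Gamma$ and $z=E_{j}+2i\Gamma$.
Let $W_{j}$ be the exact spectral weight of $G$ in the window $|E-E_{j}|\le\Gamma$. Then
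\begin{equation}
\av\left|\frac{W_{j}}{Z_{j}}-1\right|\lesssim\frac{\Gamma}{\Delta_{j}}+\frac{\delta_{j}}{\Gamma}
\qquad\text{for}\quad\delta_{j}\le\Gamma\le\Delta_{j}/4.
\label{line}
\end{equation}

Indeed, at both of these points
\[
\frac{1}{M}=(z-E_{j})\Bigl[1+\Omega^{2}\sum_{\alpha}
\frac{w_{\alpha}}{(E_{j}-\omega_{\alpha})(z-\omega_{\alpha})}\Bigr].
\]
The bracket equals $1/Z_{j}$ up to a relative error of at most $2\Gamma/\Delta_{j}$, and so
$\kappa\lesssim\delta_{j}/\Gamma$. By (\ref{main}), both
$I_{1}=-\Gamma\Imag G(E_{j}+i\Gamma)$ and $I_{2}=-2\Gamma\Imag G(E_{j}+2i\Gamma)$ equal
$Z_{j}$ within the error stated in (\ref{line}). They are the integrals of
$u_{1}=1/(1+s^{2})$ and $u_{2}=4/(4+s^{2})$ over the exact spectral measure, with
$s=(E-E_{j})/\Gamma$. The indicator function of $|s|\le1$ differs from $u_{1}$ by at most
$\frac53(u_{2}-u_{1})$. Thus $|W_{j}-I_{1}|\le\frac53(I_{2}-I_{1})$, which proves (\ref{line}).

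Consequently, whenever $\delta_{j}\ll\Delta_{j}$, the exact spectrum has a line at $E_{j}$
with weight $Z_{j}$ and with a width at most of the order of $\delta_{j}$. The estimate is
relative, so it remains meaningful for small $Z_{j}$. Near a Dirac point of the host,
$\varepsilon=\pm v_{F}q$, and each line forms a cone:
\begin{equation}
E_{j}(\pm v_{F}q)\approx E_{j}(0)\pm v_{j}q,\qquad v_{j}=Z_{j}v_{F},\qquad
\sum_{j=0}^{p}v_{j}=v_{F}.
\label{cones}
\end{equation}
The $p+1$ nodal energies $E_{j}(0)$ are the roots of $E=\Omega^{2}g(E)$. The two sheets of a
cone are linear and resolved for $\delta_{j}\ll v_{j}q\ll\Delta_{j}$. For each $j\ge1$, the
lower sheet descends from $E_{j}(0)$ towards $\omega_{j}$ and forms a band with anomalous
dispersion.

The required concentration follows from the properties of $\rho$. With $E'=E-\nu$, the
integral in Eq.~(\ref{del}) is bounded, up to a constant, by
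\begin{equation}
\frac{1}{\lambda}\ln\frac{1}{\lambda}\quad\text{for all }E',\qquad
\ln\frac{1}{\lambda}+\frac{|E'|}{\lambda}\quad\text{for }|E'|\le\frac{t}{2},\qquad
1\quad\text{for }|E'|\ge4t.
\label{Jb}
\end{equation}
For an arbitrary adsorbate, therefore,
$\delta^{2}\lesssim\gamma^{3}\ln(1/\gamma)+\Omega^{2}\theta$. Every nodal point with
$\Delta_{j}\gtrsim\Omega$ is then resolved as soon as
\begin{equation}
c\gg\gamma\ln(1/\gamma),\qquad\theta\ll1,
\label{cond}
\end{equation}
however strong the interaction may be. In particular, all $p+1$ points are resolved in the
limit $\gamma\to0$ under (\ref{cond}), if the distinct ratios $\omega_{\alpha}/\Omega$ and
the weights $w_{\alpha}$ are held fixed.

For the Anderson atom (\ref{and}), $\nu$ takes the values $0$ and $\pm(2\varepsilon_{0}+U)$, and
\begin{equation}
g(z)=\frac{1-n}{z-\varepsilon_{0}}+\frac{n}{z-\varepsilon_{0}-U},\qquad
n=\langle n_{-\sigma}\rangle_{0}.
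\end{equation}
Suppose that $|E|\lesssim\gamma$, and that either $|2\varepsilon_{0}+U|\lesssim\gamma$ or
$2\varepsilon_{0}+U\ge5t$. Then (\ref{Jb}) gives the smaller width
\begin{equation}
\delta^{2}\lesssim\gamma^{4}\ln(1/\gamma)+\Omega^{2}\theta,
\label{delA}
\end{equation}
and the first condition in (\ref{cond}) relaxes to $c\gg\gamma^{2}\ln(1/\gamma)$.

In the symmetric case, $\varepsilon_{0}=-U/2$ and $\mu=0$, we have $n=1/2$. There are three
nodal points:
\begin{equation}
E_{1}=0,\quad\frac{v_{1}}{v_{F}}=\frac{U^{2}}{U^{2}+4\Omega^{2}};\qquad
E_{0,2}=\mp\sqrt{\Omega^{2}+\frac{U^{2}}{4}},\quad
\frac{v_{0,2}}{v_{F}}=\frac{2\Omega^{2}}{U^{2}+4\Omega^{2}}.
\label{three}
\end{equation}
At the central point $\Delta_{1}=U/2$ and $w=1/2$, so this point is resolved for
$U\gg\delta$, with $\delta$ bounded by (\ref{delA}). When $\delta\ll\Omega$, a repulsion much
weaker than the splitting $\Omega$ is thus enough to place a new cone exactly at the resonance
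energy. At $U=0$, Ref.~\onlinecite{sl} predicts a mobility gap there. This cone is the
counterpart, for random adsorbates, of the Mott semimetal of
Refs.~\onlinecite{led,hsb}.

For strong repulsion, $U\gg\max(\Omega,T,|\mu|)$, and $|\varepsilon_{0}|\lesssim\Omega$, two
nodal points remain near the Dirac energy:
\begin{equation}
E_{0,1}\approx\frac12\Bigl(\varepsilon_{0}\mp\sqrt{\varepsilon_{0}^{2}+4wc\gamma^{2}}\Bigr),
\qquad w=\frac{1+e^{(\mu-\varepsilon_{0})/T}}{1+2e^{(\mu-\varepsilon_{0})/T}}.
\label{gate}
\end{equation}
The effective concentration $wc$ drops from $c$ to $c/2$ as the Fermi level passes the
impurity level. At $\varepsilon_{0}=0$ the distance between the nodal points shrinks by a
factor of $\sqrt{2}$.

At $U=0$, Eq.~(\ref{del0}) applies at any temperature. The poles $E_{j}$ and the velocity
$v_{1}=\frac12v_{F}[1-(1+4c/c_{*})^{-1/2}]$, for $\varepsilon_{0}>0$, are those of
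Ref.~\onlinecite{sl} with bare parameters. We assume $\gamma^{2}\ln(1/\Omega)\ll1$ and use
$|g_{0}(z)|\lesssim|z|\ln(1/|z|)$ at small $z$. For $c\gtrsim c_{*}$ this gives
\begin{equation}
\delta\lesssim\gamma^{2}\sqrt{c\ln(1/\Omega)}\ll\Omega.
\end{equation}
Up to the logarithm, this is the concentration broadening $\sqrt{\pi c}\,\gamma^{2}$
estimated in Ref.~\onlinecite{sl}, now established as an upper bound. For $c\ll c_{*}$ we
have $\Delta_{1}\approx\Omega^{2}/\varepsilon_{0}$. With $x=\varepsilon_{0}^{2}/c$,
\begin{equation}
\frac{\delta^{2}}{\Delta_{1}^{2}}\lesssim
x\ln\frac{1}{\Omega}+x^{2}\ln^{2}\frac{1}{\Omega}+\frac{x^{3/2}}{\gamma}.
\end{equation}
The extra nodal point therefore exists for
$c\gg\varepsilon_{0}^{2}[\gamma^{-2/3}+\ln(1/\Omega)]$. This range extends far below
$c_{*}$, into the regime of strongly reduced velocity.

\section{Conclusion}

The coherent spectrum rearrangement in graphene does not rely on the one-electron nature of
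the impurity level. For any weakly bound adsorbate with finitely many states, the exact
Green's function obeys (\ref{main}) and its lines obey (\ref{line}). Under the conditions
found above, each transition of the adsorbate near the Dirac point adds a nodal point and a
band with anomalous dispersion, and the velocities satisfy the sum rule (\ref{cones}). The
third cone (\ref{three}) and the gate dependence (\ref{gate}) have no analog for a
noninteracting level. They give two ways of detecting the on-site repulsion in photoemission
from the host band.

The bounds leave several questions open. Nodal points are established with the resolution
$\delta_{j}$, so finer structure and the localization of states are not addressed. At $U=0$,
the interval between $c_{csr}$ and $c_{csr}[\gamma^{-2/3}+\ln(1/\Omega)]$ still rests on the
approximate treatment of Ref.~\onlinecite{sl}. For interacting adsorbates we exclude
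temperatures $T\lesssim\gamma^{2}$, at which exchange between the moments may become
important, and electrons in the host are taken to be noninteracting throughout.

\end{document}
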